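\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\qq{\mathbb{Q}}
\def\pp{\mathbb{P}}
\def\rr{\mathbb{R}}
\def\zz{\mathbb{Z}}
\def\kk{\mathbf{k}}
\def\mm{\mathcal{M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wdeg}{\operatorname{wdeg}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the limit formula for canonical local heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Jong and M\"uller expressed the canonical local heights on a hyperelliptic jacobian as limits involving division polynomials. Their proof depends on Faltings's approximation theorem for abelian varieties. We give a direct proof, valid in every genus and at every place, whose main tools are Siegel's lemma, Noether normalisation and the Sylvester resultant.
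\end{abstract}

\maketitle

\section{Introduction}

In \cite{djm} R.~de Jong and J.~S.~M\"uller prove that the canonical local height of a rational point $p$ on a hyperelliptic jacobian is the limit of $n^{-2}\log|\phi_n(p)|_v$, where the $\phi_n$ are the division polynomials of Y.~Uchida \cite{uc}. For elliptic curves such a formula is due to G.~Everest and T.~Ward \cite{ew}.

The whole difficulty is to show that $np$ cannot come very close to the theta divisor. For this, \cite{djm} quotes a deep theorem of G.~Faltings \cite[Theorem~II]{fa}. Its proof uses arithmetic intersection theory, the product theorem, and an induction over products of subvarieties whose degrees and heights must be controlled at each step.

Here we prove the required estimate from textbook facts. There are two simplifications. The product theorem is replaced by a half-page argument with resultants. The induction over subvarieties is replaced by a single Noether normalisation, over a field of sequences of negligible height. As a result we only need heights of points and of polynomials. We use no intersection theory and no integral models, and neither Roth's theorem nor the Mordell--Weil theorem.

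Much of the plan is inherited. The use of several points of rapidly increasing height, and of combinations of them having small height, is due to P.~Vojta \cite{vo1} and Faltings. The explicit treatment by formulas for the group law, Eisenstein's estimate and a norm follows E.~Bombieri \cite{bo} and G.~R\'emond \cite{re}; together with \cite{fa} these are the closest earlier works. Our zero estimate is a statement of the same kind as Roth's lemma and the arithmetic product theorem (see \cite{ev}). We know of no earlier source for its proof, although taking an irreducible factor and then a resultant is a device of A.~O.~Gelfond \cite{ge}. The field of sequences is suggested by nonstandard arithmetic \cite{rr} and by the theory of moving targets \cite{vo2}.

\section{Statement of the main results}

Let $K$ be a number field, and let $J$ be the jacobian of a curve $y^2=f(x)$, where $f\in\mathcal{O}_K[x]$ is monic and separable of degree $2g+1\ge5$. The theta divisor $\Theta$ based at the point at infinity is effective, symmetric and ample. The division polynomial $\phi_n$ is a rational function on $J$ with divisor $[n]^*\Theta-n^2\Theta$. For a place $v$ of $K$, the canonical local height $\widehat\lambda_v$ is the N\'eron function of $\Theta$ normalised so that
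\begin{equation}\label{key}
\log|\phi_n(p)|_v=n^2\widehat\lambda_v(p)-\widehat\lambda_v(np)
\end{equation}
whenever $p,np\notin\supp(\Theta)$; see \cite[Theorem~7.5]{uc}. We write $T(p)$ for the set of integers $n\ge 1$ with $np\notin\supp(\Theta)$. Our aim is to prove \cite[Theorem~2.1]{djm}.

\begin{thm}\label{main}
For every $p\in J(K)\setminus\supp(\Theta)$ the set $T(p)$ is infinite, and at every place $v$ of $K$ we have
\[
\widehat\lambda_v(p)=\lim_{\substack{n\to\infty\\ n\in T(p)}}\frac1{n^2}\log|\phi_n(p)|_v .
\]
\end{thm}

The formulas for the global height in \cite[Theorems~2.2--2.4]{djm} depend on Faltings's theorem only through this statement. We deduce Theorem~\ref{main} from the following estimate.

\begin{thm}\label{approx}
Let $\Theta$ be an effective symmetric ample divisor on an abelian variety $A$ over $K$, and let $\lambda_v$ be a N\'eron function of $\Theta$ at a place $v$. Given $p\in A(K)$ and $\eps>0$, only finitely many $n\ge1$ satisfy $np\notin\supp(\Theta)$ and $|\lambda_v(np)|>\eps n^2$.
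\end{thm}

Section~\ref{heights} collects the standard facts that we use, and Section~\ref{zero} contains the zero estimate. In Section~\ref{points} we attach coordinates to the multiples $np$ which would violate Theorem~\ref{approx}. These coordinates satisfy no relation of bounded degree and small height. In Section~\ref{proofs} we construct such a relation, and so prove both theorems.

\section{Heights}\label{heights}

\subsection{Polynomials}
We normalise the absolute values $|\cdot|_w$ of $K$ as in \cite{djm}. The archimedean ones are euclidean, and there are local factors $n_w>0$ such that $\sum_w n_w\log|a|_w=0$ for $a\in K^\times$. For a vector $x$ we put $|x|_w=\max_j|x_j|_w$.

For a power series $F=\sum a_\alpha\tau^\alpha$ over $K$ and a tuple $\rho$ of positive radii, let $\|F\|_{w,\rho}$ be the sum of the numbers $|a_\alpha|_w\rho^\alpha$ if $w$ is archimedean, and their supremum otherwise. This norm is submultiplicative. For a polynomial $P$ we write $\|P\|_w$ for the norm with all radii equal to $1$. The norm of a finite family is the largest norm of its members. For a polynomial, or a finite family of polynomials or numbers, we put
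\[
h(P)=\sum_w n_w\log\|P\|_w\quad(P\neq0),\qquad h^+(P)=\sum_w n_w\log^+\|P\|_w .
\]
Then $h$ is invariant under scaling and $0\le h\le h^+$, with $h=h^+$ if some coefficient is $1$. On vectors, $h$ is the projective Weil height relative to $K$. We use two classical facts.

\smallskip
\emph{Gelfond's inequality} \cite[\S1.6]{bg}. If $P=\prod_jP_j$ is a non-zero polynomial in $M$ variables, then $\sum_jh(P_j)\le h(P)+c\deg P$, where $c$ depends only on $K$ and $M$.

\smallskip
\emph{Siegel's lemma} \cite[\S2.9]{bg}. A system of at most $L/2$ homogeneous linear equations over $K$ in $L$ unknowns, with family of coefficients $\mathcal A$, has a non-zero solution in $K^L$ of height at most $h^+(\mathcal A)+c\log 2L$, where $c$ depends only on $K$.

\subsection{Abelian varieties}
Let $A$, $\Theta$, $v$ and $p$ be as in Theorem~\ref{approx}. Choose $e\ge2$ so large that $|e\Theta|$ gives a projectively normal embedding $A\subset\pp^N$, and let $\ell$ be a linear form cutting out $e\Theta$. A N\'eron function is in particular a Weil function \cite[Chapter~11]{la}, so
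\begin{equation}\label{weil}
e\lambda_v(x)=\log\bigl(|x|_v/|\ell(x)|_v\bigr)+O(1)
\end{equation}
for $x\in A(K)\setminus\supp(\Theta)$. In particular $\lambda_v$ is bounded below. Since $h$ differs on $A(K)$ from a quadratic form by a bounded function, we also have $h(np)=O(n^2+1)$ for $n\in\zz$.

\begin{lem}\label{law}
There are an integer $a\ge1$ and constants $c_w\ge0$, zero for all but finitely many $w$, with the following property. Let $s$ be a power of $2$, let $x,y$ be coordinate vectors of points of $A(K)$, and let $w$ be a place. Then there is a tuple $U$ of $N+1$ forms over $K$ of bidegree $(as^2,a)$, which represents the morphism $(X,Y)\mapsto Y-sX$ wherever it does not vanish on $A\times A$, such that
\[
|U(x,y)|_w\ge\exp(-c_ws^2)\,|x|_w^{as^2}|y|_w^a
\]
and $\|U\|_{w'}\le\exp(c_{w'}s^2)$ for all places $w'$.
\end{lem}

\begin{proof}
By symmetry and projective normality, duplication is given by a tuple $\delta$ of quartic forms with no common zero on $A$. The morphism $(X,Y)\mapsto Y-X$ is given by finitely many tuples of bihomogeneous forms, not all vanishing at any point of $A\times A$. After multiplying them by monomials we may assume that they share a bidegree $(a,a)$.

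By the Nullstellensatz, as in the proof of \cite[Theorem~B.2.5]{hs}, there are $b_w\ge0$, zero for all but finitely many $w$, such that the lemma holds for $s=1$ with constants $b_w$, and such that $\|\delta\|_w\le\exp(b_w)$ and $|\delta(x)|_w\ge\exp(-b_w)|x|_w^4$. For $s=2^k$ the $k$-th iterate of $\delta$ has degree $s^2$, and satisfies the corresponding bounds with constant $b_w(1+4+\dots+4^{k-1})\le b_ws^2$. Substituting it for $X$ proves the lemma with $c_w=(a+1)b_w$.
\end{proof}

\section{A zero estimate}\label{zero}

Suppose that each variable is given a positive weight. We write $\wdeg P$ for the largest weight of a monomial in a polynomial $P$, and $\ord F$ for the smallest weight of a monomial in a power series $F$. We put $\ord_tP=\ord P(t+\tau)$, where each $\tau_j$ has the weight of the corresponding variable. All three are additive on products. The ordinary total degree is still denoted by $\deg$.

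\begin{prop}\label{roth}
For $M\ge0$ and $0<\eta\le1$ there is a constant $C=C(K,M,\eta)$ with the following property. Let $D,\kappa>0$. Consider $M$ variables with weights at least $1/\kappa$, such that any two distinct weights differ by a factor greater than $C$. Suppose that a non-zero polynomial $P$ over $K$ and a point $t\in K^M$ satisfy
\[
\wdeg P\le D,\qquad h(P)\le\kappa D,\qquad \ord_tP\ge\eta D .
\]
Then there is a non-zero polynomial $Q$ over $K$, involving only variables of one weight $q$, such that $Q(t)=0$, $\deg Q\le C$ and $h(Q)\le C\kappa q$.
\end{prop}

\begin{proof}
We use induction on $M$. For $M=0$ the hypotheses cannot hold.

Write $P=\prod_jP_j$ with the $P_j$ irreducible, and put $D_j=\wdeg P_j+h(P_j)/\kappa$. Since $\deg P\le\kappa D$, Gelfond's inequality gives $\sum_jD_j\le(2+c)D$. Hence $\ord_tP_j\ge\eta D_j/(2+c)$ for some $j$. Replacing $(P,D,\eta)$ by $(P_j,D_j,\eta/(2+c))$, we may assume that $P$ is irreducible.

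Suppose first that all variables occurring in $P$ have weight greater than $\eta D/2$. These weights are at most $D$, so for $C\ge2/\eta$ they have a common value $q$. As $D<2q/\eta$, we can take $Q=P$.

Otherwise $P$ has degree $k\ge1$ in a variable, say $T_1$, of weight $q\le\eta D/2$. Then $P'=\partial P/\partial T_1$ satisfies $\ord_tP'\ge\eta D/2$. With $c'=1+[K:\qq]$ we also have $h(P')\le h(P)+[K:\qq]\log k\le c'\kappa D$. The resultant $R$ of $P$ and $P'$ with respect to $T_1$ is non-zero, because $P$ is irreducible. It is a Sylvester determinant of size $s=2k-1\le2D/q$, and $\|R\|_w\le\|P\|_w^{k-1}\|P'\|_w^k$ for all $w$. Therefore
\[
\wdeg R\le sD,\qquad h(R)\le c'\kappa sD .
\]

The resultant is unchanged by translation of $T_1$, so we may also form the Sylvester matrix using powers of $T_1-t_1$. Its column $b$, for $0\le b<s$, then consists of the coefficients of $(T_1-t_1)^b$ in certain multiples of $P$ and $P'$. These entries have order at least $\eta D/2-bq$ at $t$. This is at least $\eta D/4$ in at least $\min(s,\eta D/(4q))\ge\eta s/8$ of the columns. Hence
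\[
\ord_tR\ge\eta^2sD/32 .
\]
Now apply the induction hypothesis to $R$, with $c'sD$ and $\eta^2/(32c')$ in place of $D$ and $\eta$.
\end{proof}

\section{Points and coordinates}\label{points}

Fix $\eps>0$, and call an integer $n\ge1$ \emph{exceptional} if
\[
0<|\ell(np)|_v\le\exp(-\eps n^2)\,|np|_v .
\]
Informally, the next proposition parametrises the smallest subvariety of bounded degree and negligible height through such a point $np$. We never need the subvariety itself. We write $T=(T_1,\dots,T_r)$ and $\tau=(\tau_1,\dots,\tau_r)$.

\begin{prop}\label{coord}
Suppose that there are infinitely many exceptional integers. After renumbering the coordinates of $\pp^N$, we can find an infinite set $\Sigma$ of them, an integer $r\ge1$, and for each $n\in\Sigma$ points
\[
t_n\in K^r,\qquad x_n=(1,x_{n,1},\dots,x_{n,N})\in A(K[[\tau]])
\]
with $x_n(0)=np$ and $|x_n(0)|_v=1$, such that the following hold as $n\to\infty$ in $\Sigma$.
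\begin{enumerate}[\upshape (i)]
\item We have $\log^+|t_n|_v=o(n^2)$ and $|t_{n,1}|_v\le\exp(-\eps n^2+o(n^2))$.
\item For every $C\ge1$ there is a $\gamma>0$ such that, for large $n$, every non-zero $Q\in K[T]$ with $\deg Q\le C$ and $Q(t_n)=0$ has $h(Q)\ge\gamma n^2$.
\item The field $K(x_n)$ contains $K(\tau)$, and $P_{n,j}(t_n+\tau,x_{n,j})=0$ for polynomials $P_{n,j}\in K[T,X_j]$ of bounded degree, monic in $X_j$, with $h^+(P_{n,j})=o(n^2)$.
\item There are radii $0<\rho_{n,w}\le1$ with $\|x_n-x_n(0)\|_{w,\rho_{n,w}}\le1$ for all $w$, such that $\rho_{n,v}\le\exp(-\eps n^2)$ and $\sum_wn_w\log(1/\rho_{n,w})=O(n^2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a non-principal ultrafilter on the set of exceptional integers. Until the last paragraph of the proof, `almost all', $o$ and $O$ refer to this ultrafilter. The sequences $(a_n)$ in $K$, identified when they agree for almost all $n$, form a field. Those with $h^+(a_n)=o(n^2)$ form a subfield $\kk$ containing $K$. A subscript $n$ will denote the $n$-th term of a representative sequence.

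After renumbering, $np=(1:\xi_{n,1}:\dots:\xi_{n,N})$ with all $|\xi_{n,j}|_v\le1$ for almost all $n$. Put $\xi_j=(\xi_{n,j})_n$ and consider the domain $R=\kk[\xi_1,\dots,\xi_N]$. Every element $(a_n)$ of $R$ satisfies
\begin{equation}\label{ring}
h^+(a_n)=O(n^2),\qquad \log^+|a_n|_v=o(n^2),
\end{equation}
since this holds for the $\xi_j$ and for elements of $\kk$. Hence the non-zero element $\ell(1,\xi)$ is not a unit of $R$. By Noether normalisation, in the form adapted to an ideal \cite[Theorem~13.3]{ei}, the ring $R$ is finite over a polynomial subring $\kk[t_1,\dots,t_r]$ with $t_1\in\ell(1,\xi)R$. Represent $t=(t_1,\dots,t_r)$ by points $t_n\in K^r$. Then (i) follows from \eqref{ring}.

For (ii), choose among the polynomials in question a $Q_n$ whose height is within $1$ of the infimum, scaled to have a coefficient $1$. If $h(Q_n)=o(n^2)$, the $Q_n$ define a non-zero polynomial over $\kk$ vanishing at $t$, which is impossible. So the limit of $h(Q_n)/n^2$ along the ultrafilter is positive.

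Let $P_j$ be the minimal polynomial of $\xi_j$ over $\kk(t)$. It has coefficients in $\kk[t]$, as this ring is integrally closed, and we view it in $\kk[T,X_j]$. Its root $\xi_j$ is simple. After division by $(\partial P_j/\partial X_j)(t,\xi_j)$, the equation $P_j(t+\tau,\xi_j+y)=0$ therefore reads $y=\Psi_j(\tau,y)$, where each monomial of the polynomial $\Psi_j$ is divisible by $y^2$ or by some $\tau_i$. By \eqref{ring} we have $h^+(\Psi_{n,j})=O(n^2)$. Iterating $y\mapsto\Psi_{n,j}(\tau,y)$ from $y=0$ gives a sequence which converges $\tau$-adically to a solution $y_{n,j}\in K[[\tau]]$ without constant term. We put $x_{n,j}=\xi_{n,j}+y_{n,j}$.

Let $B_{n,w}=\max_j\max(1,\|\Psi_{n,j}\|_w)$. Take $\rho_{n,w}=B_{n,w}^{-2}$ for $w\ne v$, and $\rho_{n,v}=B_{n,v}^{-2}\exp(-\eps n^2)$. For these radii, if $y$ has norm at most $B_{n,w}^{-1}$, then each monomial of $\Psi_{n,j}$ has norm at most $B_{n,w}^{-2}$ at $(\tau,y)$. So $\Psi_{n,j}(\tau,y)$ again has norm at most $B_{n,w}^{-1}$. This bound passes to $y_{n,j}$ and proves (iv).

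Next let $G\in\kk[T,X_1,\dots,X_N]$ vanish at $(t,\xi)$. The $P_j$ are separable, so $\kk(T)[X]/(P_1,\dots,P_N)$ is a product of fields, and evaluation at $(t,\xi)$ is the projection onto one of them. Clearing denominators in the corresponding idempotent gives an identity $HG=\sum_jH_jP_j$ in $\kk[T,X]$ with $H(t,\xi)\ne0$. For almost all $n$, substituting $T=t_n+\tau$ and $X_j=x_{n,j}$ sends $H_n$ to a unit and the $P_{n,j}$ to zero. Hence it sends $G_n$ to zero. We apply this to finitely many equations defining $A$, and to polynomials $T_i-g_i(X)$ such that $t_i=g_i(\xi)$. It follows that $x_n$ lies on $A$ and that $K(x_n)$ contains the $\tau_i$. This gives (iii).

We have now obtained countably many assertions, each valid for almost all $n$: an estimate $o(n^2)$ amounts to the bounds $n^2/k$ for $k=1,2,\dots$, and in (ii) it suffices to consider integers $C$. Choose an increasing sequence of exceptional integers whose $k$-th term satisfies the first $k$ assertions. Omitting finitely many terms, we obtain $\Sigma$.
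\end{proof}

\section{Proof of Theorems \ref{main} and \ref{approx}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{approx}]
By \eqref{weil} it suffices to show that there are only finitely many exceptional integers. Suppose otherwise, and apply Proposition~\ref{coord}. After shrinking $\Sigma$, we may assume that the fractional part of $\log_2n$ converges and that the ratio of consecutive elements tends to infinity.

\smallskip
\emph{Step 1: the points.}
Put $m=2r+1$, let $\nu_1<\dots<\nu_m$ be consecutive elements of $\Sigma$, and put $q_i=\nu_i^2$. We write $t_i$, $x_i$, $P_{i,j}$, $\rho_{i,w}$ for the data attached to $\nu_i$, using separate blocks of variables $T_i$, $\tau_i$, $X_i$ for each $i$. The variables in $T_i$ and $\tau_i$ get weight $q_i$. From now on $t$, $T$, $\tau$, $X$ and $\rho_w$ comprise all $m$ blocks. Let $0<\theta<1$ be a small constant, and put
\[
D=q_m^2,\qquad d_1=\lfloor\theta^2D/q_1\rfloor,\qquad d_i=\lfloor D/q_i\rfloor\quad(i\ge2).
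\]
We take $\nu_1$ large in terms of $\theta$. Constants implied by $O$ are independent of $\theta$ and of the $\nu_i$, while $o$ refers to $\nu_1\to\infty$ with $\theta$ fixed.

Put $s_1=2$ and $s_i=2^{\lfloor\log_2\nu_i\rfloor-\lfloor\log_2\nu_1\rfloor}$ for $i\ge2$, and consider
\[
u_i=x_i-s_ix_1\in A(K[[\tau]])\qquad(1\le i\le m).
\]
We have $s_i^2\le4q_i/q_1$ and $u_i(0)=(\nu_i-s_i\nu_1)p$. Thus $h(u_1(0))=O(q_1)$. For $i\ge2$ our choice of $\Sigma$ gives $s_i\nu_1/\nu_i\to1$, so that $h(u_i(0))=o(q_i)$. Consequently
\begin{equation}\label{small}
\sum_id_is_i^2=O(D/q_1)=o(D),\qquad \sum_id_i\,h(u_i(0))=O(\theta^2D)+o(D).
\end{equation}

Let $z_i$ be the coordinate vector of $u_i$, scaled so that an entry which is $v$-adically largest at $\tau=0$ equals $1$. For each place $w$, let $U_{i,w}$ be given by Lemma~\ref{law} for $s_i$, $x_1(0)$ and $x_i(0)$. Then $U_{i,w}(x_1,x_i)=E_{i,w}z_i$ for a unit $E_{i,w}$ of $K[[\tau]]$. By Proposition~\ref{coord}(iv), the ratio $\|x_i\|_{w,\rho_w}/|x_i(0)|_w$ is at most $2$, and at most $1$ if $w$ is finite. The two bounds of Lemma~\ref{law} therefore give
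\begin{equation}\label{units}
\|E_{i,w}z_i\|_{w,\rho_w}\le\exp(c'_ws_i^2)\,|E_{i,w}(0)|_w\,|z_i(0)|_w ,
\end{equation}
where $c'_w=2c_w$ for finite $w$ and $c'_w=2c_w+2a\log2$ otherwise. Since $|x_i(0)|_v=|z_i(0)|_v=1$, the lemma also gives
\begin{equation}\label{unitv}
|E_{i,v}(0)|_v\ge\exp(-c_vs_i^2).
\end{equation}

\smallskip
\emph{Step 2: the auxiliary function.}
The entries of $z_i$ generate $K(x_1,\dots,x_i)$ over $K(x_1,\dots,x_{i-1})$. By Proposition~\ref{coord}(iii) this extension has transcendence degree $r$. We can therefore select $r$ entries of each $z_i$ so that the $mr$ selected series are algebraically independent over $K$. Take the monomials in the selected coordinates with all exponents in the $i$-th block at most $d_i$. Homogenise them to degree $rd_i$ in that block, using the coordinate at which $z_i$ equals $1$. They span a space $V$ of forms with
\[
\dim V=\prod_i(d_i+1)^r\ge\theta^{2r}\Pi,\qquad\text{where }\Pi=\prod_i(D/q_i)^r .
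\]
For non-zero $\Phi\in V$ the series $G=\Phi(z_1,\dots,z_m)$ is non-zero. We put
\[
F_w=\Phi(E_{1,w}z_1,\dots,E_{m,w}z_m)=G\prod_iE_{i,w}^{rd_i}.
\]

The ring $B=K[T,X]/(P_{i,j})_{i,j}$ is a free $K[T]$-module of bounded rank, with a basis of monomials $X^b$ of bounded degree which includes $1$. Substituting $T=t+\tau$ and $X_{i,j}=x_{i,j}$ defines a homomorphism $B\to K[[\tau]]$. Reading $X_i$ as $(1,X_{i,1},\dots,X_{i,N})$, we see that $F_v$ is the image of the polynomial
\[
\Phi^*=\Phi\bigl(U_{1,v}(X_1,X_1),\dots,U_{m,v}(X_1,X_m)\bigr).
\]
Let $\mm(\Phi)$ be the matrix over $K[T]$ of multiplication by $\Phi^*$ on $B$. It depends linearly on $\Phi$.

By Lemma~\ref{law} and \eqref{small}, the polynomial $\Phi^*$ has degree $O(D/q_i)$ in $X_i$. If $\Phi$ is a monomial, then also $\log\|\Phi^*\|_w\le c_w\,O(D/q_1)$. By induction on $k$, the remainder of $X_{i,j}^k$ modulo the monic polynomial $P_{i,j}$ has degree $O(k)$ in $T_i$ and norm at most $\|P_{i,j}\|_w^k$. Hence the entries of $\mm(\Phi)$ have degree $O(D/q_i)$ in $T_i$. Moreover, the family of all entries of the $\mm(\Phi)$, with $\Phi$ running through the monomials of $V$, has $h^+$ at most
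\[
O(D/q_1)+\sum_{i,j}O(D/q_i)\,h^+(P_{i,j})=o(D).
\]

We now require that every monomial $T^\alpha$ occurring in an entry of $\mm(\Phi)$ satisfies
\begin{equation}\label{vanish}
\sum_iq_i\alpha_{i,1}\ge\theta D .
\end{equation}
A monomial violating \eqref{vanish} has $\alpha_{i,1}<\theta D/q_i$ for all $i$. So we are imposing $O(\theta^m\Pi)=O(\theta^{2r+1}\Pi)$ linear conditions on $\Phi$, which is at most $\frac12\dim V$ if $\theta$ is small. Since $\log\dim V\le r\sum_id_i=o(D)$, Siegel's lemma gives a non-zero solution $\Phi$. After scaling one of its coefficients to $1$, we have
\begin{equation}\label{siegel}
h^+(\Phi)=o(D),\qquad h^+(\mm(\Phi))=o(D).
\end{equation}

By \eqref{vanish} and Proposition~\ref{coord}(i) and (iv), every monomial $T^\alpha$ in $\mm(\Phi)$ satisfies $\log\|(t+\tau)^\alpha\|_{v,\rho_v}\le-\eps\theta D+o(D)$. In $B$, the element $\Phi^*=\Phi^*\cdot1$ is a combination of the $X^b$ whose coefficients are entries of $\mm(\Phi)$. The images of the $X^b$ have bounded norm at $v$. Using \eqref{siegel} we conclude that
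\begin{equation}\label{tiny}
\log\|F_v\|_{v,\rho_v}\le-\eps\theta D+o(D).
\end{equation}

\smallskip
\emph{Step 3: the product formula.}
Let $\beta\tau^\alpha$ be a non-zero term of $G$ of least weight. Then the coefficient of $\tau^\alpha$ in $F_w$ is $\beta\prod_iE_{i,w}(0)^{rd_i}$, so that
\[
|\beta|_w\,\rho_w^\alpha\le\|F_w\|_{w,\rho_w}\prod_i|E_{i,w}(0)|_w^{-rd_i}.
\]
For $w=v$ the right hand side is at most $\exp(-\eps\theta D+o(D))$, by \eqref{small}, \eqref{unitv} and \eqref{tiny}. For $w\ne v$ it is, by \eqref{units}, at most
\[
\|\Phi\|_w\prod_i\bigl(\exp(c'_ws_i^2)\,|z_i(0)|_w\bigr)^{rd_i}.
\]
We take logarithms, multiply by $n_w$ and sum over all $w$. The contribution of $\beta$ vanishes by the product formula, and $\sum_wn_w\log\rho_w^{-\alpha}=O(\ord G)$ by Proposition~\ref{coord}(iv). With \eqref{small} and \eqref{siegel} this yields
\[
n_v\eps\theta D\le O(\ord G)+O(\theta^2D)+o(D).
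\]
Now fix $\theta$ small enough for Step~2, and so small that the term $O(\theta^2D)$ is at most half of the left hand side. Then there is a constant $\eta>0$ such that $\ord F_v=\ord G\ge\eta D$ for all large $\nu_1$.

\smallskip
\emph{Step 4: the contradiction.}
By the Cayley--Hamilton theorem, $F_v$ is a root of the characteristic polynomial of $\mm(\Phi)$, evaluated at $T=t+\tau$. Let $P\in K[T]$ be the lowest non-zero coefficient of this characteristic polynomial. As $F_v$ is a non-zero element of the domain $K[[\tau]]$, we can cancel a power of $F_v$ and find that $F_v$ divides $P(t+\tau)$. The matrix $\mm(\Phi)$ has bounded size, so
\[
\wdeg P=O(D),\qquad h(P)=o(D),\qquad \ord_tP\ge\eta D .
\]
Since $q_1$ and the ratios $q_{i+1}/q_i$ tend to infinity, Proposition~\ref{roth} applies with $\kappa=\max(h(P)/D,1/q_1)=o(1)$, after changing $D$ and $\eta$ by fixed factors. It gives an index $i$ and a non-zero $Q\in K[T_i]$ of bounded degree, with $Q(t_i)=0$ and $h(Q)=o(\nu_i^2)$. For large $\nu_1$ this contradicts Proposition~\ref{coord}(ii).
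\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\ge1$ let $Z_j$ be the Zariski closure of $\{np:n\ge j\}$. Then $Z_{j+1}=Z_j+p\subseteq Z_j$. As $J$ is noetherian, $Z_{j+1}=Z_j$ for some $j$, and hence, by translation, for all $j$. Thus every $Z_j$ contains $p$, and none is contained in $\supp(\Theta)$. This shows that $T(p)$ is infinite.

By Theorem~\ref{approx} we have $\widehat\lambda_v(np)/n^2\to0$ as $n\to\infty$ in $T(p)$. Dividing \eqref{key} by $n^2$ gives the limit formula.
\end{proof}

\begin{remark}
That our points are multiples of a single point was needed only to make $h(u_i(0))$ small. For an arbitrary sequence of distinct points $x\in A(K)$, replace $n$ by the N\'eron--Tate norm $\|x\|$. By the Mordell--Weil theorem, $x/\|x\|$ converges in $A(K)\otimes\rr$ along a subsequence, and then \eqref{small} holds as before. So the same proof gives Faltings's inequality for $\Theta$ on all of $A(K)$.
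\end{remark}

\begin{remark}
Like the proof in \cite{djm}, ours gives no rate of convergence. The preprint \cite{eff} cites a December 2026 announcement by Alp\"oge of an effective form of Vojta's conjecture. We have not seen that argument, and we neither use it nor compare ours with it.
\end{remark}

\end{document}
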